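# Some results on adjoint bundles and morphisms with one-dimensional fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equations of adjoint bundles on a smooth projective variety $X$ of any dimension, relative to a morphism whose fibers have dimension at most one. The morphism need not be flat, and its fibers may be arbitrarily singular and nonreduced. If $A$ is relatively ample, we prove that $K_X+3A$ is relatively normally generated and that $K_X+4A$ embeds every fiber with a Koszul coordinate ring. Thus the classical bounds for smooth curves hold unchanged. The main tool is a Clifford theorem for sheaves supported on a fiber.

We also obtain results on higher syzygies. In particular, on a rational surface with big anticanonical class, Mukai's conjecture has at most finitely many exceptions for each $p$.

## 0. Introduction

This article is concerned with the equations and syzygies of the bundles $K_X+mA$, where $A$ is ample but possibly has no sections. We work over $\mathbf C$ and use the following terminology of Green.

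**Definition 0.1.** A very ample line bundle satisfies property $N_0$ if the embedding it defines is projectively normal. It satisfies property $N_p$, $p\ge1$, if in addition the ideal of the image is generated by quadrics and its first $p-1$ modules of syzygies are generated by linear syzygies. A standard graded algebra is *Koszul* if its residue field has a linear free resolution over it.

On a smooth curve, $K_X+(p+3)A$ satisfies $N_p$ [G1] and the ring of $K_X+4A$ is Koszul [B]. Mukai's conjecture predicts that $K_X+(n+2+p)A$ satisfies $N_p$ in dimension $n$. Gallego and Purnaprajna [GP] proved it for anticanonical rational surfaces by reducing it to a smooth curve. It holds when $A$ is very ample [EL], and more generally when $A$ is base-point-free [BL]. However, Caucci and Park [CP] have recently found a surface on which $K_X+5A$ fails $N_0$. That surface is fibered in curves, and $A$ has degree one on the fibers.

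One would therefore like to know how much of the theory of curves survives in higher dimension. We consider a morphism $f:X\to Z$ from a smooth projective variety, with fibers of dimension at most one. This covers equidimensional fibrations in curves, small contractions of curves, and every nonconstant morphism from a surface. Our main result is that, as far as equations are concerned, no fiber of such a morphism is worse than a smooth curve.

**Theorem 0.2.** *Let $f$ be as above, let $A$ be $f$-ample and let $H$ be ample on $Z$. Put $L=K_X+mA$.*

1. *If $m\ge3$, the algebra $\bigoplus_j f_*(jL)$ is generated in degree one over $f_*\mathcal O_X$, and $L+kf^*H$ satisfies $N_0$ for $k\gg0$.*
2. *If $m\ge4$, the complete series of $L$ embeds every subscheme supported on a fiber with a Koszul coordinate ring, and $L+kf^*H$ satisfies $N_1$ for $k\gg0$.*
3. *If $m\ge p+3$, and either $X$ is a surface or the fibers are generically reduced, then $L+kf^*H$ satisfies $N_p$ for $k\gg0$.*

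These bounds are optimal and independent of $\dim X$. The theorem is a relative statement: $k$ cannot be chosen uniformly (Example 3.6). We do not decide whether some fixed $m$ makes $K_X+mA$ projectively normal on all surfaces. Nor do we know whether the extra hypothesis in (3) is necessary for $p\ge2$.

Section 1 contains the main new ingredient. We attach to a sheaf on a fiber a degree, namely its top Chern character on $X$. Using Frobenius, we show that this degree is nonnegative on generically generated sheaves. We then prove Clifford's theorem and Butler's bound for kernel bundles with respect to this degree.

Frobenius is used here as in the theory of Dutta multiplicities [D]. Inequalities for $\mathrm{ch}_3$ were applied to adjoint series on threefolds in [BBMT]. The models for Theorems 1.5 and 1.6 are the Clifford theorem for semistable bundles ([BGN], with a proof due to Xiao) and the work of Butler [B].

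In Section 2 we study the equations and syzygies of the fibers. The closest earlier results we know are those of [CFHR] on very ampleness for singular curves, [K] and [FT] on normal generation for curves on surfaces, and [R] on syzygies of reducible curves. In contrast with curves on a surface, our fibers need not be planar, Gorenstein or even Cohen–Macaulay. As an application, relative canonical algebras are generated in degrees at most $6$, in every dimension.

In Section 3 we pass to projective embeddings, give the application to rational surfaces, and show by examples that the statements are sharp.

## 1. A Clifford theorem on the fibers

Throughout, $X$ is smooth and projective of dimension $n$, $K=K_X$, and $f:X\to Z$ is a morphism of projective varieties whose fibers have dimension at most one. Fibers carry their scheme structure. Since $R^2f_*=0$, the functor $R^1f_*$ is right exact. Hence for a coherent sheaf $\mathcal G$ and the fiber $F$ over $z$,
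$$R^1f_*\mathcal G\otimes k(z)=H^1(F,\mathcal G|_F).\tag{$*$}$$

A coherent sheaf or closed subscheme is *vertical* if it is supported on a fiber. A vertical sheaf is *pure* if it has no nonzero subsheaf of finite length. It is *generically generated* if its global sections generate a subsheaf of finite colength. If $[\mathcal F]=\sum a_CC$ is the one-cycle of a vertical sheaf $\mathcal F$ and $D$ is a line bundle, we put
$$\ell(\mathcal F)=\sum a_C,\qquad D\cdot\mathcal F=\sum a_C\,D\cdot C,\qquad e(\mathcal F)=\chi(\mathcal F)+\tfrac12K\cdot\mathcal F .$$
For a vertical subscheme $B$ we write $\ell(B)$, $D\cdot B$ and $e(B)$ for the invariants of $\mathcal O_B$. We first collect some standard consequences of Riemann–Roch and duality.

**Observation 1.1.** The three functions above are additive on exact sequences. One has $e(\mathcal F)=\deg\mathrm{ch}_n(\mathcal F)$ and $e(\mathcal F\otimes D)=e(\mathcal F)+D\cdot\mathcal F$. On a sheaf of finite length, $e$ is the length.

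On pure sheaves, $\mathcal F\mapsto\mathcal F^*=\mathcal Ext^{n-1}(\mathcal F,K)$ is an exact duality which preserves cycles, and
$$H^i(\mathcal F^*)=H^{1-i}(\mathcal F)^\vee,\qquad e(\mathcal F^*)=K\cdot\mathcal F-e(\mathcal F).$$
If $\mathcal F$ is a module over a pure subscheme $\Gamma$, then $\mathcal F^*=\mathcal Hom(\mathcal F,\omega_\Gamma)$.

**Proposition 1.2.** *A generically generated vertical sheaf $\mathcal F$ satisfies $e(\mathcal F)\ge0$. In particular, $K\cdot C\ge-2$ for every integral curve $C$ contracted by $f$.*

*Proof.* The sheaf $\mathcal F$ has a filtration whose quotients are structure sheaves of vertical subschemes or have finite length. So we may assume $\mathcal F=\mathcal O_B$.

Spread out $X$, $Z$, $f$ and $B$ over a finitely generated ring and specialize to a general closed point. This preserves the hypotheses on $X$ and $f$, the verticality of $B$, and the numbers $\chi(\mathcal O_B)$ and $K\cdot B$. We may therefore work over an algebraically closed field of positive characteristic.

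Fix an ample $A$ with $R^1f_*A=0$. For a power $q$ of the characteristic, let $B_q$ be the subscheme defined by the $q$-th powers of the local equations of $B$. It is vertical, so $H^1(A\otimes\mathcal O_{B_q})=0$ by the right exactness of $R^1f_*$.

Since $X$ is smooth, Frobenius is flat. Thus a locally free resolution of $\mathcal O_B$ pulls back to one of $\mathcal O_{B_q}$, and by the splitting principle $\mathrm{ch}_i(\mathcal O_{B_q})=q^i\mathrm{ch}_i(\mathcal O_B)$. Therefore
$$0\le\chi(A\otimes\mathcal O_{B_q})=q^ne(B)+q^{n-1}\left(A-\tfrac12K\right)\cdot B .$$
Letting $q$ grow we get $e(B)\ge0$. For $B=C$ this reads $K\cdot C\ge2p_a(C)-2\ge -2$. $\square$

**Lemma 1.3.** *Let $\mathcal F$ be a vertical sheaf.*

*(a) There is a pure quotient $\mathcal F^{sp}$ of $\mathcal F$ such that $H^1(\mathcal F)\to H^1(\mathcal F^{sp})$ is an isomorphism and $(\mathcal F^{sp})^*$ is generically generated. Every subsheaf $\mathcal S\subset\mathcal F^{sp}$ satisfies $e(\mathcal S)\le K\cdot\mathcal S$.*

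*(b) Let $j\ge0$, and suppose that $e(\mathcal T)>K\cdot\mathcal T+j$ for every nonzero pure quotient $\mathcal T$ of $\mathcal F$. Then $H^1(\mathcal F')=0$ for every $\mathcal F'\subset\mathcal F$ of colength at most $j$. In particular, if $j\ge1$ then $\mathcal F$ is globally generated.*

*Proof.* (a) Dividing by the largest subsheaf of finite length does not change $H^1$, so assume $\mathcal F$ pure. Let $\mathcal G\subset\mathcal F^*$ be the saturation of the subsheaf generated by the global sections, and take $\mathcal F^{sp}=\mathcal G^*$. If $\mathcal S\subset\mathcal F^{sp}$, then $\mathcal G\to\mathcal S^*$ is generically surjective. By Proposition 1.2, $K\cdot\mathcal S-e(\mathcal S)=e(\mathcal S^*)\ge0$.

(b) If $H^1(\mathcal F')\ne0$, then by (a) there is a nonzero pure quotient $\mathcal F'/\mathcal N$ with $e(\mathcal F'/\mathcal N)\le K\cdot(\mathcal F'/\mathcal N)$. The largest pure quotient of $\mathcal F/\mathcal N$ then contradicts the hypothesis. $\square$

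**Lemma 1.4.** *A generically generated vertical sheaf $\mathcal G$ satisfies*
$$h^1(\mathcal G)\le\tfrac12K\cdot\mathcal G+\ell(\mathcal G),\qquad\text{or equivalently}\qquad h^0(\mathcal G)\le e(\mathcal G)+\ell(\mathcal G).$$

*Proof.* We prove the first inequality by induction on $\ell(\mathcal G)$. We may assume $\mathcal G$ pure and nonzero. If a nonzero section generates a subsheaf $\mathcal O_B$ with $\ell(B)<\ell(\mathcal G)$, we apply the induction hypothesis to $\mathcal O_B$ and $\mathcal G/\mathcal O_B$.

Otherwise, let $\mathcal O_B\subset\mathcal G$ be generated by any nonzero section. It has finite colength, and so has the ideal generated by any nonzero element of $H^0(\mathcal O_B)$. Thus the finite-dimensional algebra $H^0(\mathcal O_B)$ is a domain, so it equals $\mathbf C$. By Proposition 1.2,
$$h^1(\mathcal G)\le h^1(\mathcal O_B)=1-e(B)+\tfrac12K\cdot B\le1+\tfrac12K\cdot\mathcal G.\qquad\square$$

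We can now prove Clifford's theorem.

**Theorem 1.5.** *Let $\mathcal F$ be a pure vertical sheaf such that*

*(i) $e(\mathcal T)\ge-2\ell(\mathcal T)$ for every quotient $\mathcal T$ of $\mathcal F$;*

*(ii) $e(\mathcal S)\le K\cdot\mathcal S$ for every subsheaf $\mathcal S$ of $\mathcal F$.*

*Then $h^0(\mathcal F)\le\frac12e(\mathcal F)+\ell(\mathcal F)$.*

*Proof.* If $h^0(\mathcal F)=0$ this follows from (i). If $h^1(\mathcal F)=0$, then $h^0(\mathcal F)=e(\mathcal F)-\frac12K\cdot\mathcal F\le\frac12e(\mathcal F)$ by (ii). So we assume that both are positive, and argue by induction on $\ell(\mathcal F)$.

*Case 1: $H^1(\mathcal F/\mathcal Os)\ne0$ for some nonzero section $s$.*

Put $\psi(\mathcal S)=e(\mathcal S)-K\cdot\mathcal S$. On subsheaves of $\mathcal F$ it takes nonpositive values in $\frac12\mathbf Z$. Among the subsheaves containing $s$ on which $\psi$ is largest, choose $\mathcal S$ with $\ell(\mathcal S)$ smallest.

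By Lemma 1.3(a), $\mathcal F/\mathcal Os$ has a nonzero pure quotient on which $\psi\le0$. Its kernel in $\mathcal F$ contains $s$, has $\psi\ge\psi(\mathcal F)$, and has smaller $\ell$. Hence $\mathcal S\ne\mathcal F$.

By maximality, $\psi\le0$ on every subsheaf of $\mathcal F/\mathcal S$. So $\mathcal F/\mathcal S$ is pure and satisfies (ii), and it inherits (i).

Again by maximality, every quotient $\mathcal T'$ of $\mathcal S/\mathcal Os$ satisfies
$$e(\mathcal T')\ge K\cdot\mathcal T'\ge-2\ell(\mathcal T').$$
Any quotient of $\mathcal S$ is an extension of such a $\mathcal T'$ by a sheaf generated by one section. By Proposition 1.2, $\mathcal S$ satisfies (i), and it inherits (ii). We conclude by adding the inequalities for $\mathcal S$ and $\mathcal F/\mathcal S$.

*Case 2: $H^1(\mathcal F/\mathcal Os)=0$ for every nonzero section $s$.*

Let $\Gamma$ be the scheme-theoretic support of $\mathcal F$. Put $U=H^0(\mathcal F)$ and $U'=\mathrm{Hom}(\mathcal F,\omega_\Gamma)=H^1(\mathcal F)^\vee$. By assumption, $t(s)\ne0$ for all nonzero $s\in U$ and $t\in U'$. Evaluation therefore defines a morphism
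$$\mathbf P(U)\times\mathbf P(U')\longrightarrow\mathbf P(H^0(\omega_\Gamma))$$
between spaces of lines. It is finite, because $\mathcal O(1)$ pulls back to $\mathcal O(1,1)$. So its differential is injective at a general point $(s,t)$, which means that
$$\dim\big(t(U)+U'(s)\big)=h^0(\mathcal F)+h^1(\mathcal F)-1 .$$
This space is annihilated by the ideal $I=\mathrm{Ann}(s)\cap\mathrm{Ann}(t)$. If $B\subset\Gamma$ is the subscheme defined by $I$, the space lies in $\mathrm{Hom}(\mathcal O_B,\omega_\Gamma)=H^1(\mathcal O_B)^\vee$.

We claim that $[B]\le[\mathcal F]$. Indeed, $\mathcal O_X/\mathrm{Ann}(s)\simeq\mathcal Os$, while
$$\mathrm{Ann}(s)/I\simeq\mathrm{Ann}(s)\,t\subset\mathcal Hom(\mathcal F/\mathcal Os,\omega_\Gamma),$$
and the last sheaf has cycle $[\mathcal F/\mathcal Os]$.

Since $\frac12K\cdot C+1\ge0$ on every component, the claim and Lemma 1.4 give
$$h^0(\mathcal F)+h^1(\mathcal F)-1\le\tfrac12K\cdot B+\ell(B)\le\tfrac12K\cdot\mathcal F+\ell(\mathcal F).$$
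Adding $h^0(\mathcal F)-h^1(\mathcal F)=e(\mathcal F)-\frac12K\cdot\mathcal F$, we obtain $2h^0(\mathcal F)\le e(\mathcal F)+\ell(\mathcal F)+1\le e(\mathcal F)+2\ell(\mathcal F)$. $\square$

We call a vertical sheaf $\mathcal F$ *large* if
$$e(\mathcal T)>K\cdot\mathcal T+2\ell(\mathcal T)\quad\text{for every nonzero quotient }\mathcal T\text{ of }\mathcal F.$$
When $X$ is a curve of genus $g$, this says that the minimal slope exceeds $2g$. By Lemma 1.3(b), a large sheaf is globally generated and has no $H^1$. If it is a module over a given vertical subscheme $B$, we define $M_{\mathcal F}$ by
$$0\to M_{\mathcal F}\to H^0(\mathcal F)\otimes\mathcal O_B\to\mathcal F\to0 .$$

**Theorem 1.6.** *If $\mathcal F$ is large, then every nonzero quotient $\mathcal Q$ of $M_{\mathcal F}$ satisfies $e(\mathcal Q)>-2\ell(\mathcal Q)$.*

*Proof.* Suppose not, and take a counterexample $\mathcal Q$ with $\ell(\mathcal Q)$ smallest. We may assume $\mathcal Q$ pure. By minimality, every nonzero $\mathcal S\subset\mathcal Q$ satisfies $e(\mathcal S)\le-2\ell(\mathcal S)$.

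This has two consequences. First, $H^0(\mathcal Q)=0$ by Proposition 1.2. Second, every nonzero pure quotient $\mathcal S^*$ of $\mathcal Q^*$ satisfies $e(\mathcal S^*)\ge K\cdot\mathcal S^*+2$, so $\mathcal Q^*$ is globally generated by Lemma 1.3(b).

Pushing out along $M_{\mathcal F}\to\mathcal Q$ we obtain
$$0\to\mathcal Q\to\mathcal E\to\mathcal F\to0,$$
where $\mathcal E$ is globally generated and $H^0(\mathcal E)\to H^0(\mathcal F)$ is surjective. As $H^1(\mathcal F)=0$, we have $H^1(\mathcal Q)\simeq H^1(\mathcal E)$.

Let $\mathcal G=\mathcal E^{sp}$. Then $H^1(\mathcal Q)\simeq H^1(\mathcal G)$, or dually $H^0(\mathcal G^*)\simeq H^0(\mathcal Q^*)$. Since $\mathcal Q^*$ is globally generated, $\mathcal G^*\to\mathcal Q^*$ is surjective. Hence $\mathcal Q\to\mathcal G$ is injective.

The sheaf $\mathcal T=\mathcal G/\mathcal Q$ is a quotient of $\mathcal F$. It is nonzero, because $\mathcal G$ is globally generated and $\mathcal Q$ has no sections. Moreover $H^1(\mathcal T)=0$ and $H^0(\mathcal G)\simeq H^0(\mathcal T)$.

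Theorem 1.5 applies to $\mathcal G$, by Proposition 1.2 and Lemma 1.3(a). It gives
$$2e(\mathcal T)-K\cdot\mathcal T=2h^0(\mathcal G)\le e(\mathcal T)+e(\mathcal Q)+2\ell(\mathcal T)+2\ell(\mathcal Q).$$
Thus $e(\mathcal T)-K\cdot\mathcal T-2\ell(\mathcal T)\le e(\mathcal Q)+2\ell(\mathcal Q)\le0$. This contradicts the largeness of $\mathcal F$. $\square$

## 2. Equations and syzygies of the fibers

We say that a line bundle $L$ on $X$ has *level at least $m$* if $(L-K)\cdot C\ge m$ for every contracted integral curve $C$. This is the case for $K+mA$ when $A$ is $f$-ample. If $m\ge2$, then $L\cdot C\ge0$ by Proposition 1.2, so all positive multiples of $L$ also have level at least $m$.

Let $B$ be a vertical subscheme and $L_B=L\otimes\mathcal O_B$. By Proposition 1.2, every quotient $\mathcal T$ of $L_B$ satisfies $e(\mathcal T)\ge K\cdot\mathcal T+m\ell(\mathcal T)$. Hence $H^1(L_B)=0$ if $m\ge1$, and $L_B$ is large if $m\ge3$. In the same way, Theorem 1.6 and Lemma 1.3(b) give the following.

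**Observation 2.1.** Let $\mathcal F$ be a large $\mathcal O_B$-module. If $L'$ has level at least $2$, then $H^1(M_{\mathcal F}\otimes L')=0$. If $L'$ has level at least $4$, then $M_{\mathcal F}\otimes L'$ is large.

**Theorem 2.2.** *Let $B$ be any nonempty vertical subscheme. If $L$ has level at least $3$, then $L_B$ is very ample and*
$$R=\mathbf C\oplus\bigoplus_{j\ge1}H^0(jL_B)$$
*is the homogeneous coordinate ring of the embedding. If $L$ has level at least $4$, then $R$ is Koszul.*

*Proof.* Very ampleness follows from Lemma 1.3(b) with $j=2$. By Observation 2.1, $H^1(M_{L_B}\otimes jL)=0$ for $j\ge1$, so $R$ is generated in degree one.

For the last statement we use iterated kernels, as in [B] and [P]. Put $\mathcal F_0=L_B$ and $\mathcal F_{i+1}=M_{\mathcal F_i}\otimes L$. By Observation 2.1, all these sheaves are large and $H^1(M_{\mathcal F_i}\otimes jL)=0$ for $j\ge1$. Hence the modules $\Gamma_i=\bigoplus_{j\ge0}H^0(\mathcal F_i\otimes jL)$ fit in exact sequences
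$$0\to\Gamma_{i+1}(-1)\to H^0(\mathcal F_i)\otimes R\to\Gamma_i\to0 .$$
Since $\Gamma_0(-1)=R_+$, splicing these sequences gives a linear resolution of $\mathbf C$ over $R$. $\square$

The next lemma allows us to leave the fibers without assuming flatness.

**Lemma 2.3.** *Let $L$ have level at least $3$, let $U\subset Z$ be an affine open set and let $Y=f^{-1}(U)$. Let $V$ be a finite-dimensional subspace of $H^0(Y,L)$ which generates it as an $\mathcal O(U)$-module. Then $H^i(Y,L)=0$ for $i>0$, and $V$ generates $L$ on $Y$.*

*Let $M_V$ be the kernel of $V\otimes\mathcal O_Y\to L$, and let $L'$ be a line bundle. If $H^1(\bigwedge^iM_{L_F}\otimes L')=0$ for all $0\le i\le q$ and all fibers $F$, then $H^1(Y,\bigwedge^qM_V\otimes L')=0$.*

*Proof.* By $(*)$ and Nakayama's lemma, $R^1f_*L=0$. The ideal of a fiber $F\subset Y$ is a quotient of a trivial bundle on $Y$, so $H^1(Y,I_F\otimes L)=0$ as well. Therefore $V\to H^0(L_F)$ is surjective. It follows that $V$ generates $L$, and that $M_V|_F$ is the direct sum of $M_{L_F}$ and a trivial bundle. Now apply $(*)$ to $\bigwedge^qM_V\otimes L'$. $\square$

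**Theorem 2.4.** *If $L$ has level at least $3$ and $L'$ has level at least $2$, then*
$$f_*L\otimes f_*L'\longrightarrow f_*(L+L')$$
*is surjective. In particular, if $K$ is $f$-ample, the algebra $\bigoplus_jf_*(jK)$ is generated in degrees at most $6$.*

*Proof.* By Observation 2.1 and Lemma 2.3, $H^1(Y,M_V\otimes L')=0$ over every affine open set. This gives the surjectivity. For $j\ge7$, apply it to $L=4K$ and $L'=(j-4)K$. $\square$

We turn to higher syzygies. The sections of $L$ on a fiber need not cut out a complete series on a subcurve, so we need a lower bound for the series they do cut out.

**Lemma 2.5.** *Let $L$ have level at least $m\ge1$. Let $B$ be a closed subscheme of a fiber $F$, and let $v(B)$ be the rank of $H^0(L_F)\to H^0(L_B)$. Then*
$$v(B)-h^1(\mathcal O_B)\ge(m-1)\ell(B).$$

*Proof.* Write $L=K+N$ and $\mathcal T=(I_{B/F}\otimes L)^{sp}$. Then $\mathcal T=I_{B/B'}\otimes L$ for some subscheme $B'$ with $B\subset B'\subset F$. Since $e(B')\ge0$, we have $e(\mathcal T)\ge L\cdot\mathcal T-e(B)$. Lemma 1.4, applied to $\mathcal T^*$, gives
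$$h^1(I_{B/F}\otimes L)=h^0(\mathcal T^*)\le K\cdot\mathcal T-e(\mathcal T)+\ell(\mathcal T)\le e(B)-N\cdot\mathcal T+\ell(\mathcal T)\le e(B).$$
Hence $v(B)\ge\chi(L_B)-e(B)=\frac12K\cdot B+N\cdot B$. We conclude by applying Lemma 1.4 to $\mathcal O_B$. $\square$

We also need Green's linear syzygy theorem.

**Theorem 2.6** ([G2]; [E], Theorem 7.1)**.** *Let $\Omega=\bigoplus_{j\ge0}\Omega_j$ be a finitely generated graded module over $\mathrm{Sym}\,V$, with $\Omega_0\ne0$. Let $\Sigma=\{s\otimes w\in V\otimes\Omega_0: sw=0\}$. If $\mathrm{Tor}_k(\Omega,\mathbf C)_k\ne0$, then*
$$k\le\max(\dim\Omega_0-1,\ \dim\Sigma).$$

**Theorem 2.7.** *Let $L$ have level at least $m\ge p+3$, let $F$ be a fiber and let $M=M_{L_F}$. Assume one of the following:*

*(a) $p\le1$;*

*(b) $F$ has only finitely many pure closed subschemes;*

*(c) $m\ge p+3+h^1(\mathcal O_F)$.*

*Then $H^1(\bigwedge^qM\otimes jL)=0$ for $0\le q\le p+1$ and $j\ge1$.*

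Condition (b) holds if $X$ is a surface or if $F$ is generically reduced. Indeed, a pure subscheme is determined by its ideals at the generic points, and in these cases the local rings of $F$ at those points have finitely many ideals.

*Proof.* Let $V=H^0(L_F)$. The bundle $\bigwedge^qM\otimes L$ is a quotient of $\bigwedge^{q+1}V\otimes\mathcal O_F$. So for $j\ge2$, every nonzero pure quotient $\mathcal T$ of $\bigwedge^qM\otimes jL$ satisfies
$$e(\mathcal T)\ge(j-1)L\cdot\mathcal T>K\cdot\mathcal T,$$
and Lemma 1.3(b) gives the vanishing. From now on $j=1$.

Assume (a). The cases $q=0,1$ were seen above. For $q=2$, the group is the cokernel of $\bigwedge^2V\otimes V\to H^0(M\otimes2L)$. This is the space of minimal cubic generators of the ideal of $F$. It vanishes by Theorem 2.2, since a Koszul algebra is quadratic.

Assume now (b) or (c). Let $B_0$ be the largest pure subscheme of $F$, and put
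$$\omega=\omega_{B_0},\qquad \Omega=\bigoplus_{j\ge0}H^0(\omega\otimes jL),\qquad v=\dim V,\qquad k=v-1-q .$$
Since $\det M=-L$, duality gives
$$H^1\big(\textstyle\bigwedge^qM\otimes L\big)^\vee=H^0\big(\textstyle\bigwedge^kM\otimes\omega\big)=\mathrm{Tor}_k(\Omega,\mathbf C)_k .$$
We may assume $\Omega_0\ne0$. Note that $k\ge v-p-2>v-m$, while $\dim\Omega_0-1\le v-m$ by Lemma 2.5 applied to $B_0$. By Theorem 2.6 it remains to show that $\dim\Sigma<k$.

Let $sw=0$ with $w\ne0$. The annihilator of $w$ defines a nonempty pure subscheme $B$ such that $s|_B=0$ and $w\in H^0(\omega_B)$. For a fixed $B$, these tensors lie in a cone of dimension at most
$$v-v(B)+h^1(\mathcal O_B)-1\le v-m,$$
by Lemma 2.5. This settles (b).

In any case $s$ vanishes on some integral curve $C\subset F$, and $v(C)\ge m-1$. So $\dim\Sigma\le v-m+h^1(\mathcal O_F)$, which settles (c). $\square$

## 3. Projective embeddings and rational surfaces

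Let $L$ be an ample and base-point-free line bundle on $X$, and let $M_L$ be the kernel of $H^0(L)\otimes\mathcal O_X\to L$. Recall that $L$ satisfies $N_p$ if $H^1(\bigwedge^qM_L\otimes jL)=0$ for all $q\le p+1$ and $j\ge1$ ([EL], Section 1).

**Theorem 3.1.** *Let $L$ have level at least $m\ge p+3$, and assume that every fiber satisfies one of the conditions of Theorem 2.7. Let $H$ be ample on $Z$. Then there is $k_0$ such that*
$$\widetilde L=L+f^*(kH+P)$$
*satisfies $N_p$ for all $k\ge k_0$ and all nef line bundles $P$ on $Z$.*

*Proof.* We use Fujita's vanishing theorem ([L], Theorem 1.4.35): a fixed coherent sheaf has no higher cohomology after twisting by a large multiple of an ample bundle and by an arbitrary nef bundle. It makes all the choices of $k$ below independent of $P$.

Both $L$ and $L-K$ are $f$-ample, so for large $k$ the bundles $\widetilde L$ and $\widetilde L-K$ are ample. By Kodaira vanishing, $H^i(j\widetilde L)=0$ for $i,j\ge1$. For large $k$ the sheaf $f_*\widetilde L$ is globally generated, by Castelnuovo–Mumford regularity. Then $\widetilde L$ is base-point-free by Lemma 2.3.

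Write $M=M_{\widetilde L}$. The sequences
$$0\to\textstyle\bigwedge^{q+1}M\to\bigwedge^{q+1}H^0(\widetilde L)\otimes\mathcal O_X\to\bigwedge^qM\otimes\widetilde L\to0$$
embed $H^1(\bigwedge^qM\otimes j\widetilde L)$ in $H^j(\bigwedge^{q+j-1}M\otimes\widetilde L)$, which is zero for $j>n$. So only finitely many pairs $(q,j)$ have to be treated, and we fix one of them.

On $X^{q+1}$, with factors numbered from $0$ to $q$, consider the sheaf
$$\mathcal S=\mathrm{pr}_0^*(j\widetilde L)\otimes\bigotimes_{i=1}^q\big(\mathrm{pr}_{0i}^*I_\Delta\otimes\mathrm{pr}_i^*\widetilde L\big).$$
Let $Y$ be either $X$ or the preimage of an affine open set $U\subset Z$, and let $M_Y$ be the kernel of $H^0(Y,\widetilde L)\otimes\mathcal O_Y\to\widetilde L$. On $Y$ the bundle $\widetilde L$ is globally generated and has no higher cohomology. Since $I_\Delta$ is flat over the first factor, the Künneth formula gives
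$$H^1(Y^{q+1},\mathcal S)=H^1(Y,M_Y^{\otimes q}\otimes j\widetilde L).$$
The part which is alternating under permutations of the last $q$ factors is $H^1(Y,\bigwedge^qM_Y\otimes j\widetilde L)$.

If $Y=f^{-1}(U)$, then $M_Y$ is the direct limit of the bundles $M_V$ of Lemma 2.3. In this case the alternating part vanishes, by that lemma and Theorem 2.7.

Now let $g:X^{q+1}\to Z^{q+1}$ be induced by $f$. By the projection formula and Fujita's theorem, $H^1(g_*\mathcal S)=0$ for large $k$. Then $H^1(X^{q+1},\mathcal S)$ embeds in $H^0(R^1g_*\mathcal S)$. We have just seen that an alternating section of $R^1g_*\mathcal S$ vanishes on each $U^{q+1}$. These open sets cover $Z^{q+1}$, since any finite subset of $Z$ lies in an affine open set. Therefore $H^1(X,\bigwedge^qM\otimes j\widetilde L)=0$. $\square$

Theorems 2.2, 2.4 and 3.1 together prove Theorem 0.2. On a surface every nonconstant morphism satisfies our hypotheses, and this has the following consequence.

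**Theorem 3.2.** *Let $X$ be a smooth projective surface with finitely generated Picard group, whose nef cone is spanned by finitely many semiample line bundles. Fix $p\ge0$. Among the line bundles $N$ such that $N\cdot C\ge p+3$ for every curve $C$, there are only finitely many for which $K_X+N$ fails $N_p$.*

*Proof.* The nef line bundles form a monoid with finitely many generators $H_1,\dots,H_s$, all semiample. Choose $d>0$ such that every $dH_j$ is base-point-free.

Suppose that there are infinitely many distinct exceptions $N_i=\sum_ja_{ij}H_j$. After passing to a subsequence, there is a set of indices $J$ with the following properties: for $j\notin J$ the coefficient $a_{ij}$ is constant, and for $j\in J$ it tends to infinity and is constant modulo $d$.

Let $f:X\to Z$ be the product of the morphisms given by $|dH_j|$, $j\in J$. It is not constant, for otherwise these $H_j$ would be torsion and the $N_i$ would be finite in number. So its fibers have dimension at most one.

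Each $dH_j$, $j\in J$, is the pullback of a nef bundle on $Z$, and the sum $H$ of these bundles is ample. Thus for large $i$,
$$N_i=N_1+f^*(k_iH+P_i),$$
with $P_i$ nef and $k_i\to\infty$. This contradicts Theorem 3.1 applied to $K_X+N_1$. $\square$

A smooth rational surface with big anticanonical class has finitely generated Cox ring [TVV], so it satisfies the hypotheses of Theorem 3.2.

**Corollary 3.3.** *Let $X$ be a smooth rational surface with $-K_X$ big, and fix $p\ge0$. All but finitely many of the line bundles $K_X+A_1+\cdots+A_m$, with $m\ge p+3$ and all $A_i$ ample, satisfy $N_p$.*

Such a surface need not be anticanonical, so this case is not contained in [GP]. For instance, blow up the ten intersection points of five general lines in $\mathbf P^2$. Then $-2K_X$ is the sum of the five strict transforms and the pullback of a line, so it is big. But no cubic passes through the ten points.

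We end with examples showing that the bounds and hypotheses of Theorem 0.2 cannot be relaxed.

**Example 3.4.** *The bounds on $m$ are optimal in every dimension.* Let $X=E\times Z$, where $E$ is an elliptic curve and $Z$ is smooth, and let $A$ have degree one on the fibers of $X\to Z$. Then $K_X+mA$ has degree $m$ on the fibers. For $m=2$ it is not very ample on them. For $m=3$ they are plane cubics. In general an elliptic normal curve of degree $p+2$ fails $N_p$.

**Example 3.5.** *Fibers of dimension two cannot be allowed.* Let $S$ be the surface of [CP], Theorem 1.1, on which $K_S+5A$ fails $N_0$. Then Theorem 0.2(1) fails for $S\times Z\to Z$, even with $m=5$. Proposition 1.2 also fails: a smooth conic $B$ in the exceptional plane of the blow-up of a smooth threefold at a point has $e(B)=-1$.

**Example 3.6.** *The twist $k$ is not uniform, even on a fixed surface.* The surface of [CP] is a product $C\times E$, with $C$ of genus two and $E$ elliptic. Let $f$ be the projection to $E$ and let $H$ be a point of $E$. By [CP], Lemma 3.1, there are nef bundles $A_a$, $a\ge1$, of degree one on the fibers, such that $K_S+5A_a+kf^*H$ fails $N_0$ whenever $0<2k<5a^2$. Thus $k_0$ in Theorem 3.1 must depend on $L$, and Theorem 3.2 does not extend to all surfaces.
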